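\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}
\title{\textbf{Optimal stopping and Rost's reversed barriers\\ for general Markov processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every Borel right process and every pair of finite initial and target measures, we obtain Rost's solution of the Skorokhod embedding problem from finite-horizon optimal stopping problems for the time-reversed process. No duality, transience, moment or ordering assumption is made. If the laws of the process at positive times have densities with respect to one $\sigma$-finite measure, the solution is the hitting time of the resulting reversed barrier, apart from an explicit randomisation at time zero. The construction extends to finitely many marginals.
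\end{abstract}

\noindent\textbf{MSC2020:} 60G40, 60J40, 60J45, 35R35.
\vspace{8pt}

\noindent\textbf{Key words:} optimal stopping, Skorokhod embedding, reversed barriers, filling scheme, right processes, time reversal.

\section{Introduction}

Given a Markov process $X$ with initial law $\nu$ and a target law $\mu$, the Skorokhod embedding problem asks for a stopping time $\sigma$ with $X_\sigma\sim\mu$; see \cite{Ob04} for a survey. Rost's filling scheme \cite{Rost71} produces a randomised solution by stopping as much mass as possible, as early as possible. For sufficiently regular processes this solution is the first time at which $(t,X_t)$ meets a \emph{reversed barrier}, that is, a set $\{t\le\varphi(x)\}$ \cite{Chacon85,CP15}. One then wants to determine $\varphi$ from $\nu$ and $\mu$.

De Angelis \cite{DeA18}, following McConnell \cite{McC91}, did this for a linear Brownian motion $B$ by means of the problems
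\begin{align}\label{eq:intro}
\sup_{0\le\tau\le t}\EE_xG_0(B_\tau),\qquad G_0(x):=2\int_0^x\big(F_\nu(z)-F_\mu(z)\big)dz,
\end{align}
where $F_\nu$ and $F_\mu$ are the distribution functions. He proved that the stopping sets, read backwards in time, form a reversed barrier which embeds $\mu$. His hypotheses (D.1) and (D.2) require $\mu$ to put no mass on the smallest closed interval carrying $\nu$. His proof rests on local times, on two monotone boundaries and on the continuity of the time derivative of the value function.

We show that this correspondence holds for every Borel right process and all finite measures $\nu$ and $\mu$. An optimal stopping problem for the reversed process determines a function $\varphi$. Its value gives the occupation measure of a stopping time which lies between the entry times of $\{t\le\varphi(x)\}$ and $\{t<\varphi(x)\}$. This time embeds $\mu$ whenever any stopping time does, and it minimises all truncated expectations (Theorem \ref{thm:sk}). If the laws of $X_t$, $t>0$, have a common dominating measure, no randomisation is needed after time zero (Theorem \ref{thm:hit}), also in the case of several marginals (Theorem \ref{thm:multi}). When $X$ has a dual with transition densities and semipolar sets are polar, the barrier is the ordinary stopping set of a problem for the dual (Theorem \ref{thm:dual}). This covers Brownian motion and symmetric stable processes in every dimension, recurrent or not, with arbitrarily singular data. For linear Brownian motion we recover the embedding theorem of \cite{DeA18} without (D.1) and (D.2).

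Earlier descriptions of Rost's barrier by optimal stopping or obstacle problems concern particular processes. One-dimensional diffusions with laws in convex order are treated in \cite{CW13,GOdR15}. Backhoff-Veraguas, Cox, Grass and Huesmann \cite{BCGH} derive the relevant identities for simple random walks and discuss the passage to linear Brownian motion. Cox and Grass \cite{CG23} obtain the multi-marginal version for linear Brownian motion; the use of a random starting time for this purpose comes from their paper and from \cite{COT19}. Brownian motion in $\RR^d$ with absolutely continuous data is studied in \cite{GKP19,KK21}. Chu, Kim, Kim and Nam \cite{CKKN} treat transient isotropic stable processes with bounded densities as data.

For general Markov processes the closest work is that of Gassiat, Oberhauser and Zou \cite{GOZ21}, which is about \emph{Root's} barrier. It assumes duality, transition densities, $\sigma$-finite potentials and a target charging no semipolar set. It is remarked in \cite{CKKN} that a similar analysis for Rost's barrier appears much harder, and we know of none, even under those assumptions. The \emph{existence} of Rost's barrier was proved by Chacon \cite[Thm.~3.24]{Chacon85} for standard processes in duality whose densities satisfy an equicontinuity condition, when $\nu$ and $\mu$ have disjoint supports (we follow the account in \cite[Sec.~3]{CW13}). Existence results based on optimal transport, under regularity or compactness assumptions on the process, are in \cite{BCH17,GKP21}. Theorem \ref{thm:hit} needs neither duality nor any topological regularity of the semigroup.

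Two choices make this generality possible. First, we build the gain from potentials truncated at the time horizon, which are finite measures even for recurrent processes. Second, we solve the stopping problem at the level of measures and read off the barrier along \emph{forward} paths, in a way that ignores null sets. Several of our tools are classical. R\'eduites of space-time measures were used for Root's embedding by Rost \cite{Rost76}, and penetration times were brought to Skorokhod stopping by Fitzsimmons \cite{Fitz88}. Proposition \ref{prop:V} is a time-monotone version of Mokobodzki's theorem on r\'eduites. The convex combination in the proof of Theorem \ref{thm:sk} is a familiar device in optimal stopping \cite{ElK81}. Lemma \ref{lem:shake} adapts Chacon's idea of shifting the barrier in time, also used in \cite{BCH17,GOZ21}.

Section \ref{sec:sett} states the results. Section \ref{sec:optSt} analyses the optimal stopping problem, and Section \ref{sec:sk} identifies the barrier and proves the embedding theorems. Three auxiliary arguments are deferred to the appendix.

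\section{Setting and main results}\label{sec:sett}

Let $E$ be a Borel subset of a compact metric space and let $X$ be a Borel right process on $E$ with semigroup $(P_t)$. Thus $X$ is strong Markov, its paths are right-continuous, and $P_t$ preserves Borel functions. We take $P_t1=1$; a killed process is covered by treating its cemetery as an absorbing state. Filtrations are augmented as usual and enlarged at time zero by independent uniform variables, so stopping times may be randomised. The words ``increasing'' and ``decreasing'' are meant in the weak sense, and $\|\cdot\|$ is the total variation norm.

We allow a random starting time. Put $\SS:=[0,\infty)\times E$ and, for a measure $\gamma$ on $\SS$, write
\[
\gamma_t:=\gamma([0,t]\times\cdot\,),\qquad \gamma_\infty:=\gamma([0,\infty)\times\cdot\,).
\]
Fix finite measures $\lambda$ on $\SS$ and $\mu$ on $E$, and set $\nu:=\lambda_\infty$. Under the finite measure $\PP_\lambda$ the process starts at time $\eta$, and $(\eta,X_\eta)$ has law $\lambda$. In the classical problem $\lambda=\delta_0\otimes\nu$, and we then write $\PP_\nu$. Stopping times $\sigma\ge\eta$ may be infinite, and the laws of $X_\sigma$ and $(\sigma,X_\sigma)$ are always restricted to $\{\sigma<\infty\}$. We call $\sigma$ \emph{admissible} if the law of $X_\sigma$ is at most $\mu$. We say that $\sigma$ \emph{embeds} $\mu$ if equality holds.

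Choose a non-zero finite measure $\kappa\ge\nu+\mu$ and define
\begin{align}\label{eq:abg}
m:=\int_0^\infty e^{-s}\kappa P_s\,ds,\qquad a_t:=\int_0^t\mu P_{t-r}\,dr,\qquad b_t:=\int_0^t\lambda_rP_{t-r}\,dr.
\end{align}
Both $a_t$ and $b_t$ are at most $e^tm$. The \emph{gain} is the bounded function
\[
G(t,\cdot):=\frac{dg_t}{dm},\qquad\text{where } g_t:=a_t-b_t.
\]
To reverse time, start $X$ from $\kappa$ and let $\zeta$ be an independent unit exponential variable. Put $Y_s:=X_{\zeta-s}$ for $s\le\zeta$ and $Y_s:=\partial$ for $s>\zeta$, where $\partial$ is an extra point at which all functions vanish. Then $Y$ is a Markov process and $Y_0$ has law $m$ (Lemma \ref{lem:grid}). Our optimal stopping problem is
\begin{align}\label{eq:V}
V(t,Y_0):=\esssup_{0\le\tau\le t}\EE\big[e^{\tau}G(t-\tau,Y_\tau)\,\big|\,Y_0\big],
\end{align}
where $\tau$ ranges over the stopping times of $Y$ that take finitely many values. This defines $V(t,\cdot)$ up to $m$-null sets. The variable $t$ is the time \emph{left} to the horizon, so the time reversal of the stopping sets is built into the notation.

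A family $(z_t)$ of finite positive measures on $E$ is a \emph{supersolution} if $z_sP_{t-s}\le z_t$ for $s\le t$.

\begin{theorem}\label{thm:OS}
The measures $v_t:=V(t,\cdot)m$ form the smallest supersolution dominating $(g_t)$. There is a Borel function $U:\SS\to[0,\infty)$, increasing and right-continuous in $t$, such that $U(t,\cdot)=V(t,\cdot)-G(t,\cdot)$ $m$-a.e.\ for every $t$.
\end{theorem}

In particular $v_t$ does not depend on $\kappa$. Fix any such $U$. Its zero set is a stopping set determined only up to $m$-null sets, whereas $\mu$ may be singular with respect to $m$. We therefore regularise it along the paths of $X$.

\begin{definition}\label{def:phi}
Let $\DD_t$ be the set of $x\in E$ such that
\[
\essliminf_{s\downarrow0}U(t,X_s)=0\qquad\PP_x\text{-a.s.}
\]
This means that, $\PP_x$-a.s., the set $\{s<\delta:U(t,X_s)\le\eps\}$ has positive Lebesgue measure for all $\eps,\delta>0$. Define $\varphi(x):=\sup\{t\ge0:x\in\DD_t\}$, with $\sup\emptyset=0$.
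\end{definition}

The sets $\DD_t$ are Borel and decrease with $t$, so $\varphi:E\to[0,\infty]$ is Borel. Our main result requires no further assumption.

\begin{theorem}\label{thm:sk}
There is a stopping time $\sigma\ge\eta$ with the following properties, where $\beta$ is the law of $(\sigma,X_\sigma)$.
\begin{itemize}
\item[(i)] For all $t\ge0$ and Borel $A\subseteq E$,
\begin{align}\label{eq:occ}
\EE_\lambda\int_\eta^\sigma\one_{\{s\le t,\,X_s\in A\}}\,ds=\int_AU(t,x)\,m(dx).
\end{align}
\item[(ii)] Almost surely, $t\ge\varphi(X_t)$ for all $t\in[\eta,\sigma)$, and $\sigma\le\varphi(X_\sigma)$ if $\sigma<\infty$.
\item[(iii)] $\sigma$ is admissible, the law of $X_\sigma$ agrees with $\mu$ on $\{\varphi<\infty\}$, and $\beta_0=\lambda_0\wedge\mu$.
\item[(iv)] Among admissible times, $\sigma$ minimises the left-hand side of \eqref{eq:occ} for all $t$ and $A$. If some stopping time embeds $\mu$, then so does $\sigma$.
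\end{itemize}
Every stopping time satisfying (i) also satisfies (ii)--(iv).
\end{theorem}

We call a stopping time satisfying (i) a \emph{Rost time}. By (iv), these are exactly the admissible times that minimise $\EE_\lambda(\sigma\wedge t)$ for every $t$.

For the rest of this section $X$ starts at time zero with law $\nu$. Property (ii) leaves room for randomisation on the graph of $\varphi$. The following condition rules it out at positive times.
\begin{itemize}
\item[(A)] There is a $\sigma$-finite measure $\ell$ on $E$ such that $\nu P_t\ll\ell$ for all $t>0$.
\end{itemize}
It holds for every $\nu$ if $X$ has transition densities or is a compound Poisson process. It also holds whenever $\nu$ is absolutely continuous with respect to a $\sigma$-finite excessive measure, hence for every L\'evy process in $\RR^d$ whose initial law has a density.

\begin{theorem}\label{thm:hit}
Assume (A) and let
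\[
\sigma_*:=\inf\{t>0:t\le\varphi(X_t)\}.
\]
Every Rost time $\sigma$ equals $\sigma_*$ a.s.\ on $\{\sigma>0\}$, and the law of $X_0$ on $\{\sigma=0\}$ is $\nu\wedge\mu$. In particular, if $\nu\perp\mu$ then $\sigma_*$ is the only Rost time, and it embeds $\mu$ whenever any stopping time does.
\end{theorem}

By the Markov property at time zero, the rule for general $\nu$ and $\mu$ is to stop at once with probability $\frac{d(\nu\wedge\mu)}{d\nu}(X_0)$, and otherwise at $\sigma_*$.

Next let $\mu_0=\nu,\mu_1,\dots,\mu_n$ be probability measures and take $\kappa=\mu_0+\dots+\mu_n$. Let $A^i(t,\cdot)$ be the $m$-density of $\int_0^t\mu_iP_s\,ds$. Put $V^0:=0$ and let $V^i$ be the value of \eqref{eq:V} for the gain
\begin{align}\label{eq:Gi}
G^i:=V^{i-1}+A^i-A^{i-1},\qquad i=1,\dots,n.
\end{align}

\begin{theorem}\label{thm:multi}
Assume (A), and suppose that each $\mu_i$ can be embedded in $X$ started from $\mu_{i-1}$. Then $V^i-G^i$ has a version as in Theorem \ref{thm:OS}; let $\varphi_i$ be the function given by Definition \ref{def:phi}. There are stopping times $0=\sigma_0\le\sigma_1\le\dots\le\sigma_n$ such that $X_{\sigma_i}\sim\mu_i$, the law of $X_0$ on $\{\sigma_i=0\}$ is $\mu_0\wedge\dots\wedge\mu_i$, and
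\[
\sigma_i=\inf\{t\ge\sigma_{i-1}:t<\varphi_i(X_t)\}\qquad\text{a.s.\ on }\{\sigma_i>0\}.
\]
\end{theorem}

Finally, under the following stronger condition the problem can be posed pointwise, over all stopping times, and no regularisation is needed.
\begin{itemize}
\item[(B)] $X$ and $\hat X$ are standard processes, with $\hat X$ possibly killed. For a $\sigma$-finite measure $\ell$ their semigroups are $P_t(x,dy)=p_t(x,y)\ell(dy)$ and $\hat P_t(x,dy)=p_t(y,x)\ell(dy)$, where $p$ is Borel and satisfies the Chapman--Kolmogorov equation identically. Semipolar sets are polar.
\end{itemize}
The last requirement is automatic when $X=\hat X$ \cite[VI.4.10]{BG68}. Under (B) the measure $m$ has the $\ell$-density
\[
k(x):=\int\kappa(dy)\int_0^\infty e^{-s}p_s(y,x)\,ds.
\]
This function is $1$-coexcessive and integrable, so $N:=\{k=\infty\}$ is polar for both processes. For $x\notin N$ set
\begin{align}\label{eq:Vhat}
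\hat G(t,x):=\int_0^tds\int(\mu-\nu)(dy)\,p_s(y,x),\qquad
\hat V(t,x):=\sup_{0\le\tau\le t}\hat\EE_x\hat G(t-\tau,\hat X_\tau),
\end{align}
the supremum being over all stopping times of $\hat X$.

\begin{theorem}\label{thm:dual}
Assume (B) and let $\sigma$ be a Rost time. For all $t\ge0$ and $x\notin N$,
\begin{align}\label{eq:killed}
\hat V(t,x)-\hat G(t,x)=\int_0^t\Big(\int\nu(dy)\,p_s(y,x)-\EE_\nu\big[p_{s-\sigma}(X_\sigma,x);\,\sigma<s\big]\Big)ds.
\end{align}
The version $U$ can be chosen so that $\varphi(x)=\sup\{t:\hat V(t,x)=\hat G(t,x)\}$ outside a polar set. Hence Theorem \ref{thm:hit} holds with
\[
\sigma_*=\inf\{t>0:\hat V(t,X_t)=\hat G(t,X_t)\}.
\]
\end{theorem}

\begin{remark}
Condition (A) cannot simply be omitted from Theorem \ref{thm:hit}. Let $X_t=X_0+t$, $\nu=\delta_0$ and let $\mu$ be uniform on $[1,2]$. Then $\mu$ can be embedded, but every hitting time is constant. Theorem \ref{thm:sk} still applies. We do not claim that (A) is necessary.
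\end{remark}

\section{Solution of the optimal stopping problem}\label{sec:optSt}

We first reduce \eqref{eq:V} to a recursion for measures. For a grid $\Gamma=\{0=t_0<\dots<t_n=t\}$ define
\begin{align}\label{eq:rec}
v^\Gamma_{0}:=0,\qquad v^\Gamma_{t_j}:=g_{t_j}\vee\big(v^\Gamma_{t_{j-1}}P_{t_j-t_{j-1}}\big),
\end{align}
where $\vee$ is the lattice supremum of signed measures. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:grid}
The process $Y$ is Markov with initial law $m$, and $v_t=\sup_\Gamma v^\Gamma_t$.
\end{lemma}

Induction in \eqref{eq:rec} gives a comparison principle: if $(z_t)_{t<T}$ is a supersolution, then
\begin{align}\label{eq:comp}
z_t\ge g_t\ \text{ for all }t<T\quad\Longrightarrow\quad z_t\ge v_t\ \text{ for all }t<T.
\end{align}
In particular $v_t\le a_t\le e^tm$. We shall often use that $r\mapsto\gamma P_r$ is weakly right-continuous for finite $\gamma$, and that weak limits preserve inequalities between finite measures.

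Set $u_t:=v_t-g_t$ and $w_t:=b_t-u_t$ for $t\ge0$, and $w_t:=0$ for $t<0$. We prove Theorem \ref{thm:OS} together with a further inequality.

\begin{prop}\label{prop:V}
Theorem \ref{thm:OS} holds. The families $(u_t)$ and $(w_t)$ are positive, increasing and Lipschitz in total variation, and
\begin{align}\label{eq:w}
(w_{s+\delta}-w_s)P_r\le w_{s+\delta+r}-w_{s+r}\qquad\text{for }s\in\RR,\ \delta,r\ge0.
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1. A uniform grid.} Let $h=2^{-n}$, and let $v^h_j$ be given by \eqref{eq:rec} at time $jh$ on the grid $\{0,h,2h,\dots\}$. Put $u^h_j:=v^h_j-g_{jh}$ and $w^h_j:=b_{jh}-u^h_j$. From \eqref{eq:abg},
\[
a_{jh}=a_{(j-1)h}P_h+a_h,\qquad b_{jh}=b_{(j-1)h}P_h+s_j,\qquad s_j:=\int_0^h\lambda_{jh-r}P_r\,dr,
\]
and $s_j$ increases with $j$. The recursion becomes
\[
u^h_0=0,\qquad u^h_j=\big(u^h_{j-1}P_h+s_j-a_h\big)^+.
\]
By induction $u^h_j$ increases with $j$. So does $c_j:=(u^h_{j-1}P_h+s_j)\wedge a_h$. Put $c_j=w^h_j=0$ for $j\le0$. Since $u^h_j=u^h_{j-1}P_h+s_j-c_j$ for $j\ge1$, we have
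\[
w^h_j=w^h_{j-1}P_h+c_j\qquad\text{for all }j\in\mathbb Z.
\]
Fix $l\ge0$ and let $d_j:=w^h_{j+l}-w^h_j$. Then
\[
d_j=d_{j-1}P_h+(c_{j+l}-c_j)\ge d_{j-1}P_h,
\]
and $d_j=0$ for $j\le-l$. Hence $d_j\ge0$ and $d_jP_{ih}\le d_{j+i}$ for all $i\ge0$.
\vspace{6pt}

\noindent\emph{Step 2. The limit.} For dyadic $t$ the measures $v^h_{t/h}$ increase as $h\downarrow0$ and are bounded by $a_t$. They converge in total variation to a limit $\bar v_t$, with corresponding limits $\bar u_t$ and $\bar w_t$. The last two are increasing in $t$ and add up to $b_t$. Since
\[
b_t=\int_{[0,t]\times E}\lambda(dr,dy)\int_0^{t-r}P_s(y,\cdot)\,ds
\]
is Lipschitz in total variation, so are $\bar u$ and $\bar w$, and therefore $\bar v=a-\bar w$. Extend all three to real times by continuity.

For dyadic times $\bar v$ is a supersolution dominating $g$, and $\bar w$ satisfies \eqref{eq:w}. These inequalities extend to real times: approximate the parameter of the semigroup from above by dyadic numbers and take weak limits. Thus $v\le\bar v$ by \eqref{eq:comp}. Conversely, adding the point $t$ to a dyadic grid ending at $s<t$ gives $v_t\ge\bar v_sP_{t-s}$. Letting $s\uparrow t$ gives $v_t\ge\bar v_t$. So $v=\bar v$, and $v$ is minimal by \eqref{eq:comp}.
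\vspace{6pt}

\noindent\emph{Step 3. The version $U$.} For rational $q\ge0$ choose a Borel density $f_q\le e^q$ of $u_q$ with respect to $m$. Replacing $f_q$ by $\sup_{q'\le q}f_{q'}$, we may assume that $f_q$ increases with $q$ everywhere. By continuity of $u$, the function $U(t,x):=\inf_{q>t}f_q(x)$ has the required properties.
\end{proof}

\subsection{The value function as an occupation measure}

Let $Z_s:=(\eta+s,X_{\eta+s})$ be the space-time process, $(Q_s)$ its semigroup and $K:=\int_0^\infty Q_s\,ds$ its potential kernel. All measures on $\SS$ considered below are finite on each strip $[0,T]\times E$. For such a measure $\gamma$,
\[
\gamma K(dt,dx)=dt\,\gamma K_t(dx),\qquad\text{where }\ \gamma K_t:=\int_{[0,t]\times E}\gamma(dr,dy)P_{t-r}(y,\cdot).
\]
The family $(\gamma K_t)$ is a weakly right-continuous supersolution. Also $\lambda K([0,t]\times\cdot\,)=b_t$.

For a stopping time $\sigma\ge\eta$ let $\rho^\sigma(f):=\EE_\lambda\int_\eta^\sigma f(s,X_s)\,ds$, and let $\beta$ be the law of $(\sigma,X_\sigma)$. The strong Markov property gives $\rho^\sigma=\lambda K-\beta K$. Consequently
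\begin{align}\label{eq:balance}
\rho^\sigma_t+g_t=\int_0^t(\mu-\beta_r)P_{t-r}\,dr.
\end{align}
We need the following space-time case of Rost's stopping theorem \cite{Rost71,Fitz88}. A direct proof is in the appendix.

\begin{lemma}\label{lem:rost}
Let $\rho$ be a measure on $\SS$ with $0\le\rho\le\lambda K$ and $(\lambda K-\rho)Q_r\le\lambda K-\rho$ for all $r\ge0$. Then $\rho=\rho^\sigma$ for some stopping time $\sigma\ge\eta$.
\end{lemma}

\begin{prop}\label{prop:occ}
Rost times exist. Every Rost time is admissible, has property (iv) of Theorem \ref{thm:sk}, and satisfies $\beta_0=\lambda_0\wedge\mu$ and
\begin{align}\label{eq:pi}
v_t=\pi K_t,\qquad\text{where }\ \pi(dr,dy):=dr\,(\mu-\beta_r)(dy).
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1. Existence.} Let $\rho(dt,dx):=m(dx)\,d_tU(t,x)$, so that $\rho_t=u_t$. The measure $\xi:=\lambda K-\rho$ satisfies $\xi_t=w_t$, and it is positive because $w$ is increasing. By \eqref{eq:w},
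\[
\xi Q_r\big((s,s+\delta]\times A\big)=(w_{s+\delta-r}-w_{s-r})P_r(A)\le\xi\big((s,s+\delta]\times A\big).
\]
Hence $\xi Q_r\le\xi$, and Lemma \ref{lem:rost} provides a Rost time.
\vspace{6pt}

\noindent\emph{Step 2. The stopped law.} Let $\sigma$ be any Rost time. By \eqref{eq:balance}, $v_t=\int_0^t(\mu-\beta_r)P_{t-r}\,dr$. Since $r\mapsto\beta_r$ is right-continuous in total variation,
\begin{align}\label{eq:deriv}
\frac{v_{t+h}-v_tP_h}{h}=\frac1h\int_t^{t+h}(\mu-\beta_r)P_{t+h-r}\,dr\longrightarrow\mu-\beta_t
\end{align}
weakly as $h\downarrow0$. The left-hand side is positive. Thus $\beta_t\le\mu$ for all $t$, so $\sigma$ is admissible and \eqref{eq:pi} holds with $\pi\ge0$.

Let $c:=\lambda_0\wedge\mu$. The data $\lambda-\delta_0\otimes c$ and $\mu-c$ give the same $g$, hence the same $v$. Let $\beta'$ correspond to a Rost time for these data. Then $\beta'_0$ is dominated by the mutually singular measures $\lambda_0-c$ and $\mu-c$, so it vanishes. By \eqref{eq:deriv}, $\mu-\beta_0=\mu-c-\beta'_0$. Hence $\beta_0=c$.
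\vspace{6pt}

\noindent\emph{Step 3. Optimality.} If $\sigma'$ is admissible, \eqref{eq:balance} shows that $\rho^{\sigma'}_t+g_t$ is a supersolution dominating $g_t$. By \eqref{eq:comp}, $\rho^{\sigma'}_t\ge u_t=\rho^\sigma_t$. Dividing the total masses by $t$ and letting $t\to\infty$ gives
\[
\PP_\lambda(\sigma'=\infty)\ge\PP_\lambda(\sigma=\infty).
\]
If $\sigma'$ embeds $\mu$, it follows that $\beta_\infty(E)\ge\mu(E)$. As $\beta_\infty\le\mu$, equality holds.
\end{proof}

\section{The Skorokhod embedding}\label{sec:sk}

For a Borel set $F\subseteq\SS$ consider the penetration time
\[
\Pi_F:=\inf\Big\{s\ge0:\int_0^s\one_F(Z_r)\,dr>0\Big\}.
\]
Call $z\in\SS$ \emph{$F$-regular} if $\PP_z(\Pi_F=0)=1$. The following domination principle replaces the switching identities used in the presence of duality.

\begin{lemma}\label{lem:dom}
Suppose that $\gamma$ is carried by the $F$-regular points and that $\gamma K\le\gamma'K$ on $F$. Then $\gamma K\le\gamma'K$ on $\SS$.
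\end{lemma}

\begin{proof}
Let $f\ge0$ be Borel. Put $L_s:=\int_0^s\one_F(Z_r)\,dr$ and
\[
f_n(z):=n\one_F(z)\,\EE_z\int_0^\infty e^{-nL_s}f(Z_s)\,ds.
\]
The Markov property and Fubini's theorem give
\[
\gamma K(f_n)=\EE_\gamma\int_0^\infty f(Z_s)\int_0^sne^{-n(L_s-L_r)}\,dL_r\,ds=\EE_\gamma\int_0^\infty(1-e^{-nL_s})f(Z_s)\,ds,
\]
and likewise for $\gamma'$. Since $f_n$ vanishes off $F$, we have $\gamma K(f_n)\le\gamma'K(f_n)\le\gamma'K(f)$. Under $\PP_\gamma$, $L_s>0$ for all $s>0$, so $\gamma K(f_n)\uparrow\gamma K(f)$.
\end{proof}

From now on $F_\eps:=\{(t,x):U(t,x)\le\eps\}$.

\begin{lemma}\label{lem:reg}
If $t<\varphi(x)$, then $(t,x)$ is $F_\eps$-regular for every $\eps>0$. If $(t,x)$ is $F_\eps$-regular for every $\eps>0$, then $t\le\varphi(x)$.
\end{lemma}

\begin{proof}
If $t<\varphi(x)$, there is $t'>t$ with $x\in\DD_{t'}$, and $U(t+s,X_s)\le U(t',X_s)$ for $s<t'-t$. This proves the first claim. In the second case $U(t,X_s)\le U(t+s,X_s)$ shows that $x\in\DD_t$.
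\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sk}]
Let $\sigma$ be a Rost time. In view of Proposition \ref{prop:occ}, it remains to prove (ii) and that $\beta_\infty=\mu$ on $\{\varphi<\infty\}$.
\vspace{6pt}

\noindent\emph{Step 1. The measure $\pi$ is carried by $\{t\le\varphi(x)\}$.} Fix $T>0$ and $\eps\in(0,1)$. Write $\Pi=\Pi_{F_\eps}$ and let $\pi'$ be the law of $Z_\Pi$ under $\PP_\pi$, restricted to $\{\Pi<\infty\}$. Then
\begin{align}\label{eq:diff}
(\pi K-\pi'K)(f)=\EE_\pi\int_0^\Pi f(Z_s)\,ds,
\end{align}
so $\pi'K\le\pi K$, with equality on $F_\eps$. Let $\theta:=\eps e^{-T}$ and consider the supersolution
\[
z_t:=(1-\theta)v_t+\theta\,\pi'K_t.
\]
We compare the measures $dt\,z_t$ and $dt\,g_t$ on $[0,T)\times E$. On $F_\eps$ we have $dt\,z_t=dt\,v_t\ge dt\,g_t$ by \eqref{eq:pi}. Off $F_\eps$ we use $v_t\le e^Tm$ and $U>\eps$ to get
\[
dt\,z_t\ge dt\,(v_t-\eps m)\ge dt\,(v_t-u_t)=dt\,g_t.
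\]
Both families are weakly right-continuous, so $z_t\ge g_t$ for every $t<T$. By \eqref{eq:comp}, $z_t\ge v_t$ for $t<T$. Hence $\pi'K=\pi K$ on $[0,T)\times E$, and \eqref{eq:diff} shows that $\pi$-a.e.\ point of this strip is $F_\eps$-regular. Let $T\to\infty$ and $\eps\to0$ along sequences and apply Lemma \ref{lem:reg}.
\vspace{6pt}

\noindent\emph{Step 2. Consequences for the stopped law.} By Step 1, for almost every $r$ the measure
\[
\mu-\beta_r=(\mu-\beta_\infty)+\PP_\lambda(r<\sigma<\infty,\ X_\sigma\in\cdot\,)
\]
does not charge $\{\varphi<r\}$. Both summands are positive. Let $r$ run through a countable dense set of such values. The first summand then shows that $\beta_\infty=\mu$ on $\{\varphi<\infty\}$. The second shows that $\sigma\le\varphi(X_\sigma)$ a.s.\ on $\{\sigma<\infty\}$.
\vspace{6pt}

\noindent\emph{Step 3. The set $\{t<\varphi(x)\}$ is not visited before $\sigma$.} Suppose otherwise. By the optional section theorem there are $h>0$ and a stopping time $\tau\ge\eta$, finite on a set of positive measure, such that
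\[
\tau<\sigma\quad\text{and}\quad\tau+h<\varphi(X_\tau)\qquad\text{on }\{\tau<\infty\}.
\]
Let $\gamma$ and $\gamma'$ be the laws of $(\tau,X_\tau)$ and $(\sigma,X_\sigma)$ on this event. Then $\chi:=\gamma K-\gamma'K$ is the occupation measure of the interval $[\tau,\sigma)$. Thus $0\le\chi\le\rho^\sigma$ and $\chi\ne0$.

For a measure $\xi$ on $\SS$ define $J\xi$ by
\[
J\xi(f):=\int\xi(dt,dx)\int_0^hf(t+r,x)\,dr.
\]
This operation commutes with $K$ by time homogeneity. Therefore
\[
(J\gamma)K-(J\gamma')K=J\chi\le J\rho^\sigma\le dt\,u_t(dx)=U(t,x)\,dt\,m(dx).
\]
Let $\alpha:=\delta_0\otimes m+dt\otimes\kappa$. Then $\alpha K_t=mP_t+\int_0^t\kappa P_s\,ds\ge m$, and so
\[
(J\gamma)K\le(J\gamma'+\eps\alpha)K\qquad\text{on }F_\eps.
\]
The measure $J\gamma$ is carried by $\{t<\varphi(x)\}$, hence by the $F_\eps$-regular points. By Lemma \ref{lem:dom} the last inequality holds on all of $\SS$. Thus $J\chi\le\eps\,\alpha K$ for every $\eps>0$, which contradicts $\chi\ne0$.
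\end{proof}

We now show that under (A) the graph of a barrier does not affect its hitting time.

\begin{lemma}\label{lem:shake}
Assume (A). For every Borel $\psi:E\to[0,\infty]$ and $q\ge0$, the times
\[
T:=\inf\{t>q:t\le\psi(X_t)\},\qquad T':=\inf\{t>q:t<\psi(X_t)\}
\]
agree $\PP_\nu$-a.s.
\end{lemma}

\begin{proof}
Condition (A) implies, as shown in the appendix, that
\begin{align}\label{eq:TV}
\lim_{\delta\downarrow0}\|\nu P_s-\nu P_{s-\delta}\|=0\qquad\text{for all }s>0.
\end{align}
Fix $q<s<c$ and let $\Lambda$ be the universally measurable set of paths $\omega$ such that $s+r\le\psi(\omega_r)$ for some $r\in[0,c-s)$. If $0<\delta<s-q$ and $(X_{s-\delta+r})_{r\ge0}\in\Lambda$, then $T'<c$. Hence $\PP_\nu(T'<c)\ge\PP_{\nu P_{s-\delta}}(\Lambda)$. By \eqref{eq:TV},
\[
\PP_\nu(T'<c)\ge\PP_{\nu P_s}(\Lambda)=\PP_\nu\big(t\le\psi(X_t)\text{ for some }t\in[s,c)\big).
\]
Letting $s\downarrow q$ gives $\PP_\nu(T'<c)\ge\PP_\nu(T<c)$ for all $c>q$. Since $T\le T'$, the claim follows.
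\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
By Theorem \ref{thm:sk}(ii), on $\{\sigma>0\}$ we have
\[
\sigma_*\le\sigma\le\inf\{t>0:t<\varphi(X_t)\}.
\]
The two bounds agree by Lemma \ref{lem:shake}. The remaining assertions follow from (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $\beta^0:=\delta_0\otimes\nu$. Suppose that $\sigma_{i-1}$ has been constructed, that $(\sigma_{i-1},X_{\sigma_{i-1}})$ has law $\beta^{i-1}$ with $\beta^{i-1}_\infty=\mu_{i-1}$, and that
\begin{align}\label{eq:ind}
V^{i-1}(t,\cdot)m=\int_0^t(\mu_{i-1}-\beta^{i-1}_r)P_{t-r}\,dr.
\end{align}
This holds for $i=1$. By \eqref{eq:ind}, the gain associated with the data $\lambda=\beta^{i-1}$ and $\mu=\mu_i$ is the function $G^i$ of \eqref{eq:Gi}. Let $\sigma_i$ be a Rost time for these data, applied to the path after $\sigma_{i-1}$ with a fresh uniform variable. By assumption and time homogeneity, $\mu_i$ can be embedded from $\beta^{i-1}$, so $\sigma_i$ embeds it. Moreover $\beta^i_0=\beta^{i-1}_0\wedge\mu_i$, and \eqref{eq:pi} gives \eqref{eq:ind} at the next index.

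It remains to identify $\sigma_i$ on $\{\sigma_i>0\}$. Theorem \ref{thm:sk}(ii) gives
\[
\sigma_i\le\inf\{t\ge\sigma_{i-1}:t<\varphi_i(X_t)\}.
\]
For the converse, work outside the null sets of Lemma \ref{lem:shake} for all rational $q$ and all the functions $\varphi_j\wedge\varphi_i$. Let $j\ge1$ be the least index with $\sigma_j=\sigma_i$, choose a rational $q\in(\sigma_{j-1},\sigma_j)$, and put $\psi:=\varphi_j\wedge\varphi_i$. Property (ii) at stages $j$ and $i$ gives $\sigma_i\le\psi(X_{\sigma_i})$, so $T\le\sigma_i$. It also gives $t\ge\varphi_j(X_t)\ge\psi(X_t)$ for $t\in(q,\sigma_i)$, so $T'\ge\sigma_i$. Hence $T'=\sigma_i$. There are therefore times $t\ge\sigma_i$, equal or arbitrarily close to $\sigma_i$, with $t<\varphi_i(X_t)$.
\end{proof}

For the next proof we use three facts about standard processes in duality \cite[II.2.12, VI.1.19, VI.1.25]{BG68}. Excessive functions are a.s.\ right-continuous along paths. The two processes have the same polar sets. The regular and the coregular points of a Borel set differ by a semipolar set.

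\begin{proof}[Proof of Theorem \ref{thm:dual}]
\emph{Step 1. The value function.} For a measure $\gamma$ on $\SS$ let
\[
H_\gamma(t,x):=\int_{[0,t)\times E}\gamma(dr,dy)\,p_{t-r}(y,x),
\]
which is zero for $t\le0$. By the Chapman--Kolmogorov equation, $H_\gamma$ is excessive for the process $(t-s,\hat X_s)_{s\ge0}$. For $\gamma$ equal to $dr\otimes\mu$, $dr\otimes\nu$ or $\pi$ it is bounded by $e^tk(x)$. In these three cases $H_\gamma(t-s,\hat X_s)$ is a right-continuous supermartingale under $\hat\PP_x$ for $x\notin N$. Off $N$ we have $\hat G=H_{dr\otimes\mu}-H_{dr\otimes\nu}$, and Fubini's theorem gives
\begin{align}\label{eq:Uhat}
\hat U(t,x):=H_\pi(t,x)-\hat G(t,x)=\int_0^t(H_\lambda-H_\beta)(s,x)\,ds.
\end{align}
This is the right-hand side of \eqref{eq:killed}. For $s'<s$ we have $\beta K_{s'}\le\lambda K_{s'}$. Integrating $p_{s-s'}(\cdot,x)$ against these measures and letting $s'\uparrow s$ gives $H_\beta\le H_\lambda$. So $\hat U$ is non-negative, and it is continuous and increasing in $t$. Optional sampling now yields $\hat V\le H_\pi$ off $N$.

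For the reverse inequality let $f_0:=0$ and $f_j:=\hat G(jh,\cdot)\vee\hat P_hf_{j-1}$ off $N$. This is the value of \eqref{eq:Vhat} with horizon $jh$ when stopping is restricted to multiples of $h$. By duality, $f_j\ell=v^h_j$. Let $t'<t$ be dyadic. Waiting for a time $t-t'$ and then using the optimal rule on the grid gives
\[
\hat V(t,x)\ge\int v^h_{t'/h}(dy)\,p_{t-t'}(y,x).
\]
By \eqref{eq:pi}, as $h\downarrow0$ the right-hand side increases to $\int_{[0,t')\times E}\pi(dr,dy)p_{t-r}(y,x)$. Letting $t'\uparrow t$ gives $\hat V\ge H_\pi$. This proves \eqref{eq:killed}.
\vspace{6pt}

\noindent\emph{Step 2. Continuity along paths.} Let $x\notin N$ and $0<t<t'$. For small $s$,
\[
\hat U(t-s,\hat X_s)\le\hat U(t,\hat X_s)\le\hat U(t'-s,\hat X_s).
\]
As $s\downarrow0$, the outer terms converge $\hat\PP_x$-a.s.\ to $\hat U(t,x)$ and $\hat U(t',x)$. Letting $t'\downarrow t$ shows that $\hat U(t,\hat X_s)\to\hat U(t,x)$. Likewise $k(\hat X_s)\to k(x)$, because $k$ is $1$-coexcessive.

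Let $f$ be $k$ or one of the functions $\hat U(q,\cdot)$ with $q$ rational. Consider the countably many sets $\{f>c\}\setminus N$ and $\{f<c\}\setminus N$ with $c$ rational. Outside a semipolar, hence polar, set $N'\supseteq N$, a point is regular for one of these sets only if it is coregular for it. It follows that, for $x\notin N'$ and each such $f$,
\begin{align}\label{eq:fine}
f(X_s)\to f(x)\qquad\text{as }s\downarrow0,\quad\PP_x\text{-a.s.}
\end{align}
If moreover $k(x)=0$, then $k(\hat X_s)$ vanishes identically under $\hat\PP_x$. In that case $x$ is not regular for $\{k>0\}\setminus N$, so $k(X_s)=0$ for all small $s$, $\PP_x$-a.s.
\vspace{6pt}

\noindent\emph{Step 3. The barrier.} We have $\hat U(t,\cdot)\ell=u_t$ and $\hat U(t,\cdot)\le e^tk$. We may thus take $U:=\hat U/k$ on $\{0<k<\infty\}$ and $U:=0$ elsewhere. Let $x\notin N'$ and let $q$ be rational. If $k(x)>0$, then \eqref{eq:fine} shows that $x\in\DD_q$ exactly when $\hat U(q,x)=0$. If $k(x)=0$, both statements hold for every $q$. Hence $\varphi(x)=\sup\{t:\hat U(t,x)=0\}$. By continuity in $t$, $t\le\varphi(x)$ if and only if $\hat U(t,x)=0$. The formula for $\sigma_*$ follows because $N'$ is not visited at positive times.
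\end{proof}

For recurrent processes the embedding is automatic.

\begin{coroll}\label{cor:rec}
Let $\lambda=\delta_0\otimes\nu$ and $\mu(E)\le\nu(E)$. If every Borel set charged by $\mu$ is hit $\PP_\nu$-a.s., then every Rost time embeds $\mu$.
\end{coroll}

\begin{proof}
Otherwise $\mu$ charges $\{\varphi=\infty\}$ by Theorem \ref{thm:sk}(iii). This set is then hit a.s., so $\sigma<\infty$ a.s.\ by (ii). Hence $\beta_\infty(E)=\nu(E)\ge\mu(E)$, and $\beta_\infty=\mu$ after all.
\end{proof}

This applies to planar Brownian motion when $\mu$ charges no polar set, and to linear Brownian motion for every $\mu$. We now return to the latter case. Under (D.1) and (D.2) the measures $\nu$ and $\mu$ are mutually singular, so the next statement contains \cite[Thm.~2.3]{DeA18}. It also extends to all pairs of laws the continuity of the time derivative proved there; see \cite{DeA20} for related results on diffusions.

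\begin{coroll}\label{cor:BM}
Let $X$ be a linear Brownian motion, let $\nu$ and $\mu$ be arbitrary probability measures on $\RR$, and with $G_0$ as in \eqref{eq:intro} put
\[
U_0(t,x):=\sup_{0\le\tau\le t}\EE_xG_0(B_\tau)-G_0(x).
\]
Let $\sigma$ equal $0$ with probability $\frac{d(\nu\wedge\mu)}{d\nu}(X_0)$, and $\inf\{t>0:U_0(t,X_t)=0\}$ otherwise. Then $\sigma$ embeds $\mu$. Moreover $\partial_tU_0$ exists, is continuous on $(0,\infty)\times\RR$, and is a density of $\rho^\sigma$.
\end{coroll}

\begin{proof}
Condition (B) holds and there is no non-empty polar set. The It\^o--Tanaka formula gives $\hat G(t,\cdot)=G_0-P_tG_0$. Hence $\EE_x\hat G(t-\tau,B_\tau)=\EE_xG_0(B_\tau)-P_tG_0(x)$ and $U_0=\hat V-\hat G$. The first claim follows from Theorem \ref{thm:dual} and Corollary \ref{cor:rec}.

Since $G_0$ is Lipschitz, $U_0$ is continuous and $\CC:=\{U_0>0\}=\{t>\varphi(x)\}$ is open. Neither $\lambda$ nor $\beta$ charges $\CC$. So $\rho^\sigma=\lambda K-\beta K$ solves the heat equation on $\CC$ in the sense of distributions, and it has a smooth density $\bar p$ there. As $\rho^\sigma_t=U_0(t,x)\,dx$, the measure $\rho^\sigma$ is carried by $\CC$. Extend $\bar p$ by zero.

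Let $(t_0,x_0)\notin\CC$ with $t_0>0$. By Theorem \ref{thm:sk}(ii), $X$ does not visit $x_0$ during $[0,t_0\wedge\sigma)$. Hence $\bar p$ is bounded by the density $p^0$ of Brownian motion killed on hitting $x_0$ before $t_0$. By the reflection principle,
\[
p^0(t,x)=\int\nu(dy)\big(p_t(y,x)-p_t(y,2x_0-x)\big)^+\qquad\text{for }t\le t_0,
\]
and $p^0(t,\cdot)=P_{t-t_0}p^0(t_0,\cdot)$ for $t>t_0$. This function is continuous and vanishes at $(t_0,x_0)$. So $\bar p$ is continuous on $(0,\infty)\times\RR$. Finally, for $0<s<t$, the identity $U_0(t,x)-U_0(s,x)=\int_s^t\bar p(r,x)\,dr$ holds for almost every $x$, and by continuity for all $x$.
\end{proof}

We end by showing that Definition \ref{def:phi} cannot in general be replaced by the pointwise stopping set.

\begin{remark}
Let $X$ be a gamma subordinator with unit drift. It satisfies all of (B) except the last requirement, and it hits each point of $(0,\infty)$ with positive probability \cite[Ch.~III]{Ber96}. Take $\nu=\delta_0$ and $\mu=\eps\delta_1$, where $\eps>0$ is at most the probability of hitting $1$. By Theorem \ref{thm:sk}, a Rost time embeds $\mu$ and $\varphi(1)>0$. Step 1 in the proof of Theorem \ref{thm:dual} does not use the last requirement of (B). Since $p_s(1,1)=0$, it gives
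\[
\hat V(t,1)-\hat G(t,1)=\int_0^tp_s(0,1)\,ds>0\qquad\text{for all }t>0.
\]
Thus the only point at which mass is stopped never belongs to the pointwise stopping set at positive times.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
The computation is the classical one for reversal at a killing time \cite{Nag64}. For $0=s_0<\dots<s_n$ and bounded Borel functions $f_i$ on $E$,
\[
\EE\prod_{i=0}^nf_i(Y_{s_i})=\int_{s_n}^\infty e^{-r}\,\EE_\kappa\prod_{i=0}^nf_i(X_{r-s_i})\,dr=e^{-s_n}\,\EE_m\prod_{i=0}^nf_i(X_{s_n-s_i}).
\]
Taking $n=0$ shows that $Y_0$ has law $m$. Since $mP_r\le e^rm$, the formula
\[
R_rf:=e^{-r}\,\frac{d\big((fm)P_r\big)}{dm}
\]
defines a contraction of $L^\infty(m)$. Let $r=s_n-s_{n-1}$. By the Markov property of $X$ at time $r$, the expectation above is unchanged if we delete the factor $f_n(Y_{s_n})$ and multiply $f_{n-1}$ by $R_rf_n$. Hence $Y$ is Markov with transition operators $R_r$.

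Restrict \eqref{eq:V} to stopping times with values in $t-\Gamma$. Backward induction gives the value $V_n$, where
\[
V_0=0,\qquad V_j=G(t_j,\cdot)\vee e^{t_j-t_{j-1}}R_{t_j-t_{j-1}}V_{j-1}.
\]
Multiplying by $m$ turns this into \eqref{eq:rec}. Every stopping time allowed in \eqref{eq:V} takes its values in some $t-\Gamma$, so $v_t=\sup_\Gamma v^\Gamma_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rost}]
We kill the process along a randomly shifted grid and pass to the limit by compactness, as in \cite{BC77}. Fix $h>0$ and put $\lambda^h:=\int_0^h\lambda Q_s\,ds$. Since $\lambda K=\lambda KQ_h+\lambda^h$, the hypothesis gives $\rho\le\rho Q_h+\lambda^h$. So $\rho=(\rho Q_h+\lambda^h)c$ for a Borel function $c:\SS\to[0,1]$, regarded as a multiplication operator. The measure $\rho(Q_hc)^j$ is carried by $[jh,\infty)\times E$. Iteration therefore gives
\[
\rho=\sum_{j\ge0}\lambda^hc\,(Q_hc)^j.
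\]
Define the adapted, decreasing, $[0,1]$-valued process
\[
M^h_s:=\frac1h\int_0^h\prod_{j\ge0:\ \theta+jh\le s}c(Z_{\theta+jh})\,d\theta.
\]
Let $f$ be bounded and continuous on $\SS$ and zero outside a strip, and put $f_h:=h^{-1}\int_0^hQ_rf\,dr$. Splitting the time integral at the points $\theta+jh$ and using the Markov property, we obtain
\[
\EE_\lambda\int_0^\infty M^h_sf(Z_s)\,ds=O(h)+\sum_{j\ge0}\lambda^hc\,(Q_hc)^jf_h=O(h)+\rho(f_h).
\]
By right-continuity of the paths this tends to $\rho(f)$ as $h\to0$.

The processes $M^{1/n}$ are bounded in $L^2(e^{-s}ds\otimes\PP_\lambda)$. By weak compactness and Mazur's lemma, there are convex combinations of the tails of this sequence which converge almost everywhere. Their pointwise upper limit is adapted and decreasing. Let $M$ be its right-continuous modification, which differs from it at only countably many times on each path. Then
\[
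\EE_\lambda\int_0^\infty M_sf(Z_s)\,ds=\rho(f)
\]
for all $f$ as above. With $\upsilon$ an independent uniform variable, the stopping time $\sigma:=\eta+\inf\{s\ge0:M_s\le\upsilon\}$ satisfies $\rho^\sigma=\rho$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:TV}]
This is the usual argument for the continuity of measurable semigroups. By (A), $r\mapsto\nu P_r$ is a bounded, weakly measurable map from $(0,\infty)$ to the separable space $L^1(\ell)$. By Pettis' theorem it is locally Bochner integrable. The operators $P_r$ contract total variation, so for $0<\delta<s/4$,
\[
\|\nu P_s-\nu P_{s-\delta}\|\le\frac2s\int_{s/2}^s\|\nu P_r-\nu P_{r-\delta}\|\,dr.
\]
The right-hand side tends to zero with $\delta$, by continuity of translations in the space of Bochner integrable functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGH} J.~Backhoff-Veraguas, A.M.G.~Cox, A.~Grass and M.~Huesmann. Switching identities by probabilistic means. arXiv:2002.12840.

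\bibitem{BC77} J.R.~Baxter and R.V.~Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete} 40 (1977).

\bibitem{BCH17} M.~Beiglb\"ock, A.M.G.~Cox and M.~Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.} 208 (2017).

\bibitem{Ber96} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BG68} R.M.~Blumenthal and R.K.~Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.

\bibitem{Chacon85} R.M.~Chacon. \emph{Barrier stopping times and the filling scheme}. Ph.D. thesis, University of Washington, 1985.

\bibitem{CKKN} R.~Chu, I.~Kim, Y.-H.~Kim and K.~Nam. The nonlocal Stefan problem via a martingale transport. arXiv:2310.04640.

\bibitem{CG23} A.M.G.~Cox and A.M.~Grass. Delayed switching identities and multi-marginal solutions to the Skorokhod embedding problem. arXiv:2312.04218.

\bibitem{COT19} A.M.G.~Cox, J.~Ob\l\'oj and N.~Touzi. The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields} 173 (2019).

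\bibitem{CP15} A.M.G.~Cox and G.~Peskir. Embedding laws in diffusions by functions of time. \emph{Ann. Probab.} 43 (2015).

\bibitem{CW13} A.M.G.~Cox and J.~Wang. Optimal robust bounds for variance options. arXiv:1308.4363.

\bibitem{DeA18} T.~De Angelis. From optimal stopping boundaries to Rost's reversed barriers and the Skorokhod embedding. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018). arXiv:1505.02724.

\bibitem{DeA20} T.~De Angelis. Stopping spikes, continuation bays and other features of optimal stopping with finite-time horizon. arXiv:2009.01276.

\bibitem{ElK81} N.~El Karoui. Les aspects probabilistes du contr\^ole stochastique. Lecture Notes in Math. 876, Springer, 1981.

\bibitem{Fitz88} P.J.~Fitzsimmons. Penetration times and Skorohod stopping. \emph{S\'eminaire de Probabilit\'es} XXII (1988), 166--174.

\bibitem{GOdR15} P.~Gassiat, H.~Oberhauser and G.~dos Reis. Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs. \emph{Stochastic Process. Appl.} 125 (2015), 4601--4631.

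\bibitem{GOZ21} P.~Gassiat, H.~Oberhauser and C.Z.~Zou. A free boundary characterisation of the Root barrier for Markov processes. \emph{Probab. Theory Related Fields} 180 (2021), 33--69.

\bibitem{GKP19} N.~Ghoussoub, Y.-H.~Kim and A.Z.~Palmer. PDE methods for optimal Skorokhod embeddings. arXiv:1807.10347.

\bibitem{GKP21} N.~Ghoussoub, Y.-H.~Kim and A.Z.~Palmer. Optimal stopping of stochastic transport minimizing submartingale costs. \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{KK21} I.C.~Kim and Y.-H.~Kim. The Stefan problem and free targets of optimal Brownian martingale transport. arXiv:2110.03831.

\bibitem{McC91} T.R.~McConnell. The two-sided Stefan problem with a spatially dependent latent heat. \emph{Trans. Amer. Math. Soc.} 326 (1991).

\bibitem{Nag64} M.~Nagasawa. Time reversions of Markov processes. \emph{Nagoya Math. J.} 24 (1964).

\bibitem{Ob04} J.~Ob\l\'oj. The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.} 1 (2004), 321--390.

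\bibitem{Rost71} H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.} 14 (1971).

\bibitem{Rost76} H.~Rost. Skorokhod stopping times of minimal variance. \emph{S\'eminaire de Probabilit\'es} X (1976).

\end{thebibliography}
\end{document}
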